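\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\bf On the Baxter $Q$-Operators for Periodic Spin Chains\\
with an Arbitrary Simple Lie Algebra.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct polynomial $Q$-operators for the periodic rational spin chain
with any simple Lie algebra and any irreducible finite-dimensional
representations at the sites. No twist is needed. The operators express all
transfer matrices and satisfy wronskian relations. For the cominuscule nodes,
in particular for all nodes of $sl(n)$, we obtain them in closed form.
\end{abstract}

\section{Introduction.}

Baxter's method \cite{Baxter} reduces the spectral problem for a transfer
matrix to a difference equation for a commuting operator $Q$. For the periodic
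$XXX$ chain of spin $1/2$ this equation is
\begin{equation}
t(u)Q(u)=(u+\tfrac12)^NQ(u-1)+(u-\tfrac12)^NQ(u+1).
\end{equation}
Its eigenvalue form has two polynomial solutions, related by a wronskian
identity \cite{PS}. Pronko \cite{Pronko} obtained a one-parameter family of
operator solutions by continuing the auxiliary spin to complex values. Other
constructions for $sl(2)$ are given in \cite{Der,CDKK}.

For higher rank most results require a twist. The oscillator $Q$-operators for
$sl(2)$ and $gl(n)$ \cite{BLMS,BFLMS,FLMS}, and for certain nodes of the other
classical algebras \cite{FKT}, are singular when the twist is removed. Frenkel
and Hernandez \cite{FH} treated all simple Lie algebras, but for quantum
affine algebras and with a formal twist. For Yangians the Baxter and wronskian
relations are known in Grothendieck rings \cite{Zhang,KLLPW}. The strongest
results without twist that we know concern type $A$. There the kernel of the
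generating difference operator is polynomial \cite{MTV07}, and for vector
representations the algebra of transfer matrices is the coordinate ring of a
fibre of the Wronski map \cite{MTV14,CLV}. The latter result gives
$Q$-operators implicitly.

Here we remove the restrictions on the twist, on the Lie algebra and on the
representations together. Theorem 1 gives commuting polynomial operators
$Q_i(u)$, $P_i(u)$ at every node, for the periodic chain and also for every
other diagonal twist, however degenerate. It shows that every eigenvalue of the
periodic chain has the form predicted by the analytic Bethe Ansatz
\cite{Resh,FR}, with the full number of finite roots. Theorem 2 gives, at the
cominuscule nodes, the formula $Q_i=\Pi\,Q_i^0\,\Pi$. Here $\Pi$ projects onto
highest weight vectors, and $Q_i^0$ is read off from one diagonal entry of the
monodromy matrix.

Let $\g$ be a simple Lie algebra with simple roots $\alpha_i$ and fundamental
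weights $\omega_i$. We identify the Cartan subalgebra with its dual and put
$d_i=(\alpha_i,\alpha_i)/2$, $c_{ij}=(\alpha_i,\alpha_j)/d_i$. Root vectors are
normalized by $[x^+_\alpha,x^-_\alpha]=\alpha$. The twist $\tau$ lies in the
maximal torus $H$ of the simply connected group. We write $e^\nu$ for the value
of a character at $\tau$ and set
\begin{equation}
\theta_i=e^{-\alpha_i},\qquad \delta=\prod_{\alpha>0}(1-e^{-\alpha}).
\end{equation}
The twist is called regular if $\delta\ne0$. The periodic chain has $\tau=1$.

For the Yangian of $\g$ we use the conventions of \cite{GTLW}, with $\hbar=1$
and currents $\xi_i(z)$, $x_i^\pm(z)$. All modules are finite-dimensional, and
$V(a)$ is the shift of $V$ by $z\mapsto z-a$. Eigenvalues of the $\xi_i(z)$ are
recorded by Laurent monomials in symbols $Y_{i,a}$, where $Y_{i,a}$ stands for
the factor $(z-a+d_i/2)/(z-a-d_i/2)$ in $\xi_i(z)$. The fundamental module
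$V_i$ is the irreducible module with highest monomial $Y_{i,0}$.

The quantum space is a product $W=W_1\otimes\cdots\otimes W_N$ of arbitrary
irreducible modules, with arbitrary inhomogeneities. Let $w_0$ be the product
of their highest vectors and $\lambda$ its weight. The monic polynomials
$\varphi_i$ are defined by
\begin{equation}
\xi_i(z)w_0=\frac{\varphi_i(z+d_i/2)}{\varphi_i(z-d_i/2)}\,w_0 .
\end{equation}
On the weight space $W[\mu]$ we write $\mu=\lambda-\sum n_i\alpha_i$. In any
module, the depth of a vector is the number of simple roots separating its
weight from the highest weight. The transfer matrices are the series in $1/s$
\begin{equation}
t_V(s;\tau)=\Tr_V\,(\tau\otimes1)R_{V,W}(s),
\end{equation}
where $R(s)$ is Drinfeld's universal $R$-matrix. We denote by $f_i(s)$ the
eigenvalue of $R_{V_i,W}(s)$ on the product of the highest vectors.

The idea of the construction is the following. For regular $\tau$ the Baxter
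relations can be solved for $Q_i$ as a series in $1/u$. Pronko's continuation in
the auxiliary spin shows that the series terminates. Its coefficients are
rational in $\tau$, with poles on the walls $e^\alpha=1$. On a suitable
deformation of the space of highest weight vectors we cancel these poles one
wall at a time, which is a problem of rank one. Hartogs' theorem then takes us
to $\tau=1$.

\section{The $L$-operators.}

We use four known facts. Results on $q$-characters that were first proved for
quantum affine algebras hold for Yangians by \cite{GTL}; see also
\cite[Sections 1, 2]{Zhang}.

\medskip
{\bf (F1)} \cite{Knight}, \cite[Lemma 2.5]{HZ}. Up to terms whose first factor
has negative weight,
\begin{equation}
\Delta\xi_i(z)\equiv\xi_i(z)\otimes\xi_i(z),\qquad
\Delta x_i^+(z)\equiv x_i^+(z)\otimes1+\xi_i(z)\otimes x_i^+(z).
\end{equation}
Define $T(\nu)$, linear in $\nu$, by $T(\alpha_i)=\xi_{i,1}-\xi_{i,0}^2/2$.
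Then $[T(\nu),x^+_{j,m}]=(\nu,\alpha_j)x^+_{j,m+1}$. The operator $T(\nu)$ on
$V(s)\otimes W$, or on $W\otimes V(s)$, has degree one in $s$.

\medskip
{\bf (F2)} \cite{Drinfeld,GTLW}. The operator $R_{V,W}(s)$, followed by the
permutation, intertwines $V(s)\otimes W$ with $W\otimes V(s)$. It satisfies
$(\Delta\otimes1)R=R_{13}R_{23}$, $(1\otimes\Delta)R=R_{13}R_{12}$ and
$R_{V(a),W}(s)=R_{V,W}(s+a)$. With dual bases $x_a$, $x^a$ of $\g$ and
$\Omega=\sum x_a\otimes x^a$,
\begin{equation}\label{logR}
\log R(s)=\frac{\Omega}{s}+\frac1{s^2}\sum_a\bigl(x_a\otimes J(x^a)
-J(x_a)\otimes x^a\bigr)+O(s^{-3}).
\end{equation}
On the Cartan subalgebra Drinfeld's generators are
$J(\nu)=T(\nu)+\frac14\sum_{\alpha>0}(\nu,\alpha)
(x^+_\alpha x^-_\alpha+x^-_\alpha x^+_\alpha)$.
For fixed $\tau$ the coefficients of all $t_V(s;\tau)$ generate a commutative
algebra $\B(\tau)$, and $V\mapsto t_V$ is a homomorphism of the Grothendieck
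ring.

\medskip
{\bf (F3)} \cite{Knight,FR,FM}. The $q$-character $\chi(V)$, the sum of the
monomials of $V$ with multiplicities, is a homomorphism of the Grothendieck
ring. This ring is generated by the $V_i(a)$. Put
\begin{equation}
A_{i,a}=Y_{i,a-d_i/2}\,Y_{i,a+d_i/2}\prod_{j\ne i}\prod_{l=1}^{-c_{ji}}
Y^{-1}_{j,\,a+(c_{ji}+2l-1)d_j/2}.
\end{equation}
For irreducible $V$, every monomial is the highest one times a product of
factors $A_{j,a}^{-1}$. For each $i$, $\chi(V)$ is a polynomial in the
$Y_{j,a}^{\pm1}$ with $j\neq i$ and in the $Y_{i,a}(1+A^{-1}_{i,a+d_i/2})$. An
eigenvector of the $\xi_j(z)$ that is killed by all $x_j^+(z)$ has a dominant
monomial, that is, one without negative powers.

\medskip
{\bf (F4)} \cite{Nak,Her}. Fix $i$ and put $d=d_i$. The Kirillov--Reshetikhin
module $V^k$ is the irreducible module with highest monomial
\begin{equation}
m_k=Y_{i,-d/2}\,Y_{i,-3d/2}\cdots Y_{i,-(2k-1)d/2}.
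\end{equation}
It has no other dominant monomial. For every $D$, the part of
$m_k^{-1}\chi(V^k)$ of degree at most $D$ in the $A_{j,a}^{-1}$ is independent
of $k$ for large $k$.

\medskip
Let $v_0$ be the highest vector of $V^k$, and let $L_k(s)$ be $R_{V^k,W}(s)$
divided by its eigenvalue on $v_0\otimes w_0$. We need a bound for its
denominator that is uniform in $k$.

\medskip
{\it Lemma 1.} For every $D$ there is a polynomial $\pi(s)\neq0$ with the
following property. For all large $k$, the matrix elements of $\pi(s)L_k(s)$
between vectors of $V^k$ of depth at most $D$ are polynomials in $s$.

\medskip
{\it Proof.} By (F2), $L_k$ is an ordered product of one-site operators. They
preserve the total weight, so only vectors of $V^k\otimes W_n$ of depth at most
$D'$ occur, with $D'$ independent of $k$. Hence we may assume $W$ irreducible.

Let $U\subset V^k(s)\otimes W$ and $U'\subset W\otimes V^k(s)$ be the parts of
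depth at most $D'$. By (F4) their dimension is bounded by some $b$ independent
of $k$. Followed by the permutation, $L_k$ is a weight-preserving map
$X:U\to U'$ that solves the linear system
\begin{equation}\label{sys}
Xx^+_{j,0}=x^+_{j,0}X,\qquad XT(\alpha_j)=T(\alpha_j)X,\qquad
X(v_0\otimes w_0)=w_0\otimes v_0 .
\end{equation}
The coefficients of this system have degree at most one in $s$.

Suppose that the homogeneous system has a nonzero solution at $s=s_0$. Its image
is a graded subspace that is stable under all $x^+_{j,m}$ and does not contain
$w_0\otimes v_0$. So $W\otimes V^k(s_0)$ contains a vector of depth between $1$
and $D'$ that is killed by all $x^+_{j,m}$. We may take it to be an eigenvector
of the $\xi_j(z)$, and its monomial is then dominant.

Consider a component of this vector whose weight in $W$ is maximal. By (F1) it
is killed by all $x^+_{j,m}\otimes1$, so it has the form $w_0\otimes v$. Again by
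(F1), $v$ is an eigenvector of the $\xi_j(z)$, and our dominant monomial is the
product of the monomials of $w_0$ and $v$. Since $v$ has positive depth, (F4)
shows that its monomial contains some $Y^{-1}_{j,a+s_0}$, with $a$ in a finite
set independent of $k$. This factor has to cancel against the monomial of $w_0$.
Thus $s_0$ lies in a finite set $S$ independent of $k$.

Outside $S$ the system (\ref{sys}) has full column rank. By Cramer's rule its
solution is rational, has no poles outside $S$, and has a common denominator of
degree at most $b^2$. Take $\pi=\prod_{s_0\in S}(s-s_0)^{b^2}$. $\square$

\section{The $Q$-operators.}

In this section and the next, $\tau$ is regular and operators act on a fixed
weight space $W[\mu]$. Given commuting series $\Y_i(s)$ and a Laurent polynomial
$F$ in the $Y_{i,a}$, we write $F[\Y](s)$ for the result of the substitution
$Y_{i,a}\mapsto\Y_i(s+a)$.

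\medskip
{\it Lemma 2.} There are unique series $\Y_i(s)=e^{\omega_i}(1+O(1/s))$ with
coefficients in $\B(\tau)$ such that
\begin{equation}\label{TY}
t_V(s;\tau)=\chi(V)[\Y](s)\quad\text{for all }V .
\end{equation}
The coefficients of $e^{-\omega_i}\Y_i$ are polynomials in the $\theta_j$
divided by powers of $\delta$. For fixed $i$, the coefficients of $\Y_j$,
$j\ne i$, and of $Z_i=\Y_i\,(1+A_{i,d_i/2}^{-1}[\Y])$ are holomorphic wherever
$\delta/(1-\theta_i)\ne0$.

\medskip
{\it Proof.} By (F2) and (F3) it suffices to solve (\ref{TY}) for $V=V_j$. Put
$\eta_i=e^{\omega_i}$ and ${\rm ch}_j=\Tr_{V_j}\tau$, and let $\Y_{i,m}$ be the
coefficient of $s^{-m}$ in $\Y_i/\eta_i$. Divide (\ref{TY}) by $\eta_j$ and take
the order $s^{-m}$. We obtain
\begin{equation}
\sum_i\frac{\eta_i}{\eta_j}\frac{\partial\,{\rm ch}_j}{\partial\eta_i}\,\Y_{i,m}
=\text{a polynomial in the }\theta_l\text{ and in the }\Y_{l,m'},\ m'<m ,
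\end{equation}
where the coefficients on the right include the coefficient of $s^{-m}$ in
$t_{V_j}/\eta_j$. The function $\det(\eta_i\,\partial\,{\rm ch}_j/\partial\eta_i)$
is anti-invariant under the Weyl group, with highest term $\prod\eta_i$. So it is
the Weyl denominator, and the determinant of our system is $\delta$. This proves
the first two statements.

By (F3) we may run the same recursion with the unknowns $\Y_j$, $j\neq i$, and
$Z_i$. The leading term of $Z_i$ is $\zeta=\eta_i(1+\theta_i)$, and
$\partial\zeta/\partial\eta_i=1-\theta_i$. So the Jacobian of the ${\rm ch}_j$ in
the new variables is $\delta/(1-\theta_i)$. $\square$

\medskip
{\it Lemma 3.} We have
$\log(e^{-\omega_i}\Y_i)=(\omega_i,\mu)/s+y(\omega_i)/s^2+O(s^{-3})$, where
\begin{equation}\label{cas}
y(\nu)=T(\nu)+\sum_{\alpha>0}\frac{(\nu,\alpha)}{1-e^{-\alpha}}\,
x^-_\alpha x^+_\alpha .
\end{equation}

{\it Proof.} Write $\langle F\rangle=\sum e^\nu F(\nu)$ for the sum over the
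weights $\nu$ of $V$, with multiplicities. On the monomial
$\prod Y_{i,a}^{u_{i,a}}$ the operator $T(\mu)$ has eigenvalue
$\sum a\,u_{i,a}(\omega_i,\mu)$. Hence, for series of the stated form with any
linear $y$, the coefficients of $s^{-1}$ and $s^{-2}$ in $\chi(V)[\Y]$ are
\begin{equation}\label{two}
\langle(\nu,\mu)\rangle,\qquad
\langle\tfrac12(\nu,\mu)^2+y(\nu)\rangle-\Tr_V\tau T(\mu).
\end{equation}
By cyclicity of the trace,
$\Tr_V\tau x^+_\alpha x^-_\alpha=\langle(\nu,\alpha)\rangle/(1-e^{-\alpha})$, and
$\Tr_V\tau x^-_\alpha x^+_\alpha$ is $e^{-\alpha}$ times this. Inserting
(\ref{logR}) in $t_V$ we therefore find (\ref{two}), with
\begin{equation}
y(\nu)=J(\nu)+\sum_{\alpha>0}\frac{(\nu,\alpha)}{1-e^{-\alpha}}
\Bigl[\frac{x^-_\alpha x^+_\alpha+e^{-\alpha}x^+_\alpha x^-_\alpha}{2}
-\frac{1+e^{-\alpha}}4(\mu,\alpha)\Bigr].
\end{equation}
Now express $J$ through $T$ and use
$x^+_\alpha x^-_\alpha=x^-_\alpha x^+_\alpha+(\mu,\alpha)$. The scalar terms
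cancel and (\ref{cas}) remains. The recursion of Lemma 2 has a unique solution
at each order, so the lemma follows. $\square$

\medskip
The operators (\ref{cas}) are the trigonometric Casimir hamiltonians of
\cite{TL}; for their relation to the algebras $\B(\tau)$ see \cite{IR}.

Since $f_i=1+(\omega_i,\lambda)/s+\cdots$, Lemma 3 gives
$\Y_i/(e^{\omega_i}f_i)=1-n_id_i/s+\cdots$. Taking logarithms, we see that there
is a unique series
\begin{equation}
Q_i(u;\tau)=u^{n_i}\bigl(1+c_{i,1}u^{-1}+c_{i,2}u^{-2}+\cdots\bigr)
\end{equation}
such that
\begin{equation}\label{YQ}
\Y_i(s)=e^{\omega_i}f_i(s)\,\frac{Q_i(s-d_i/2;\tau)}{Q_i(s+d_i/2;\tau)} .
\end{equation}
Each $c_{i,m}$ is a polynomial in the coefficients of $e^{-\omega_i}\Y_i$, and
\begin{equation}\label{c1}
d_i\,c_{i,1}=y(\omega_i)+\text{a number independent of }\tau .
\end{equation}

The next statement is the rational counterpart of the polynomiality theorem of
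\cite{FH}. Limits of Kirillov--Reshetikhin modules were used for such purposes
in \cite{HJ,FH,Zhang}.

\medskip
{\it Proposition 1.} $Q_i(u;\tau)$ is a polynomial in $u$.

\medskip
{\it Proof.} Write $Q=Q_i$ and $n=n_i$. By Lemma 2 we may expand in powers of the
$\theta_j$. We fix $D$ and work modulo terms of degree greater than $D$.

The module $V^k$ is a subquotient, containing the highest vector, of a product of
$k$ shifts of $V_i$. So the normalizing factor of $L_k$ is $m_k[f]$. The product
of the ratios (\ref{YQ}) in $m_k[\Y]$ telescopes, and (\ref{TY}) gives, for large
$k$,
\begin{equation}\label{fact}
e^{-k\omega_i}\Tr_{V^k}\tau L_k(s)\equiv Q(s-kd)\,G(s),\qquad
G=Q^{-1}\cdot\bigl(m_k^{-1}\chi(V^k)\bigr)[\Y].
\end{equation}
By (F4), $G$ does not depend on $k$. It is an invertible series of order
$s^{-n}$.

Only vectors of depth at most $D$ contribute to the left side of (\ref{fact}). By
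Lemma 1, the series $\pi(s)G(s)Q(s-kd)$ has no negative powers of $s$ for all
large integers $k$. Each of its coefficients is a polynomial in $k$, so the
negative powers vanish identically in $k$. The coefficient of $k^p$ is a nonzero
multiple of $\pi GQ^{(p)}$, which has order at most $s^{\deg\pi-p}$. Hence
$Q^{(p)}\equiv0$ for $p>\deg\pi$, and $Q$ has no negative powers. Since $D$ is
arbitrary and the $c_{i,m}$ are rational in $\tau$, the proposition follows.
$\square$

\section{The Wronskian Relations.}

Fix a node $i$. We write $d=d_i$, $\theta=\theta_i$, $n=n_i$, $Q=Q_i$ and
$F^\pm(u)=F(u\pm d/2)$. Define
\begin{equation}\label{Phi}
\Phi_i(u)=\varphi_i(u)\prod_{j\ne i}\prod_{l=1}^{-c_{ij}}
Q_j\bigl(u+(c_{ij}+2l-1)d/2\bigr).
\end{equation}
This is a monic polynomial of degree $p=2n+\mu_i$, where
$\mu_i=(\mu,\alpha_i)/d$. We claim that
\begin{equation}\label{AQ}
A_{i,0}[\Y](u)=\theta^{-1}\,\frac{\Phi_i^+(u)}{\Phi_i^-(u)}\,
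\frac{Q(u-d)}{Q(u+d)} .
\end{equation}
The factors containing the $Q_j$ come from telescoping in (\ref{YQ}). It remains
to show that $A_{i,0}[f]=\varphi_i^+/\varphi_i^-$.

In $V^1(s)$ the vector $v_1=x^-_{i,0}v_0$ spans its weight space and has monomial
$m_1A_{i,0}^{-1}$, shifted by $s$. It satisfies $x_i^+(z)v_1=d\,v_0/(z-s)$. The
permuted operator $L_1(s)$ sends $v_1\otimes w_0$ to a vector
$\kappa(s)\,w_0\otimes v_1+w'\otimes v_0$. Applying $x_i^+(z)$ and using (F1), we
get
\begin{equation}
\frac{d}{z-s}\,w_0=\frac{d\,\kappa(s)}{z-s}\,\xi_i(z)w_0+x_i^+(z)w' .
\end{equation}
The currents on $W$ are rational in $z$, with a fixed finite set of poles. For
generic $s$ the residue at $z=s$ gives $\kappa=\varphi_i^-/\varphi_i^+$. On the
other hand, all $Q_j$ equal $1$ on $w_0$, by Proposition 1. So the coefficient of
$e^{\omega_i-\alpha_i}$ in (\ref{TY}) for $V^1$ gives $\kappa=A_{i,0}^{-1}[f]$.
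This proves (\ref{AQ}).

Put $\mathcal T=\Phi_i^+Z_i^-/(e^{\omega_i}f_i^-)$. By (\ref{YQ}) and (\ref{AQ})
we have the Baxter equation
\begin{equation}\label{TQ}
\mathcal T(u)Q(u)=\Phi_i^+(u)Q(u-d)+\theta\,\Phi_i^-(u)Q(u+d).
\end{equation}
Define a series $\widetilde Q_i=u^{p-n}(1+O(1/u))$ by
\begin{equation}\label{QQ}
\widetilde Q_i^+Q^--\theta\,\widetilde Q_i^-Q^+=(1-\theta)\,\Phi_i .
\end{equation}
Its coefficients are found recursively. They are polynomials in $\theta$, in
$(1-\theta)^{-1}$ and in the coefficients of the $Q_j$.

The following is an operator form of the Weyl symmetry of $q$-characters
\cite{FHW}. Let $\sigma$ be any representative in the group of the simple
reflection $s_i$.

\medskip
{\it Proposition 2.} On $W[s_i\mu]$ we have
\begin{equation}\label{refl}
Q_i(u;s_i\tau)=\sigma\,\widetilde Q_i(u;\tau)\,\sigma^{-1},\qquad
Q_j(u;s_i\tau)=\sigma\,Q_j(u;\tau)\,\sigma^{-1}\quad(j\ne i).
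\end{equation}
In particular $\widetilde Q_i$ is a polynomial.

\medskip
{\it Proof.} Put $\Y_i'=e^{\omega_i}\theta f_i\widetilde Q_i^-/\widetilde Q_i^+$
and $\Y'_j=\Y_j$ for $j\ne i$. Writing (\ref{QQ}) at $u\pm d/2$, we find
\begin{equation}
\mathcal T(u)\widetilde Q_i(u)=\theta\,\Phi_i^+(u)\widetilde Q_i(u-d)
+\Phi_i^-(u)\widetilde Q_i(u+d).
\end{equation}
This says that $Z_i$ does not change when $\Y$ is replaced by $\Y'$. By (F3),
$\chi(V)[\Y']=\chi(V)[\Y]=t_V(s;\tau)$. Since $R$ is invariant under the group,
$t_V(s;s_i\tau)=\sigma t_V(s;\tau)\sigma^{-1}$. The leading term of $\Y_j'$ is
$e^{\omega_j}(s_i\tau)$ for every $j$. So the uniqueness in Lemma 2 gives
$\Y_j(s;s_i\tau)=\sigma\Y'_j(s)\sigma^{-1}$, and (\ref{refl}) follows. $\square$

\section{$Q$-Operators Without Twist.}

We first approach a single wall.

\medskip
{\it Lemma 4.} Let $\alpha>0$, and let $\tau_1$ satisfy $e^\alpha=1$ and
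$e^\beta\ne1$ for all other positive roots $\beta$. Let $\Pi(\tau)$ be a
holomorphic family of projectors on $W[\mu]$, defined near $\tau_1$, that
commutes with $\B(\tau)$ for regular $\tau$. Suppose that
$x^+_\alpha\Pi(\tau)=0$ on the wall $e^\alpha=1$. Then all
$Q_j(u;\tau)\Pi(\tau)$ are holomorphic at $\tau_1$.

\medskip
{\it Proof.} We may assume $\Pi\ne0$. First let $\alpha=\alpha_i$ be simple, so
that $\mu_i\ge0$. By Lemma 2, the $Q_j$ with $j\ne i$, $\Phi_i$ and $\mathcal T$
are holomorphic at $\tau_1$. Write $Q=\sum_{l=0}^nc_lu^{n-l}$ with $c_0=1$. By
(\ref{cas}), (\ref{c1}) and the hypothesis, $c_1\Pi$ is holomorphic.

Define operators $\ell_j(m)$, holomorphic at $\tau_1$, by
\begin{equation}
\Phi_i^+(u)(u-d)^m+\theta\,\Phi_i^-(u)(u+d)^m-\mathcal T(u)u^m
=\sum_{j\ge0}\ell_j(m)\,u^{p+m-j}.
\end{equation}
The coefficient $\ell_0$ does not depend on $m$, and $\ell_1(m)+md(1-\theta)$
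does not either. The three highest orders of (\ref{TQ}) therefore give
\begin{equation}
\ell_0=0,\qquad \ell_1(m)=(n-m)\,d\,(1-\theta),\qquad
\ell_2(n)=-d\,(1-\theta)\,c_1 .
\end{equation}
Hence $\ell_2(n)\Pi=0$ at $\tau_1$. At $\theta=1$ a direct expansion gives
$\ell_2(m)=d^2m(m-1-p)$ plus a term independent of $m$. So at $\tau_1$
\begin{equation}\label{ind}
\ell_2(n-l)\,\Pi=d^2\,l\,(l+\mu_i+1)\,\Pi .
\end{equation}
The next $n$ orders of (\ref{TQ}) read
\begin{equation}
\sum_{l=1}^n\ell_{m+2-l}(n-l)\,c_l\Pi=-\ell_{m+2}(n)\,\Pi,\qquad m=1,\dots,n,
\end{equation}
with $\ell_j=0$ for $j\le0$. There are only $n$ unknowns, by Proposition 1. At
$\tau_1$ we have $\ell_1=0$, so the matrix of this system is triangular. Its
diagonal entries (\ref{ind}) are invertible on the image of $\Pi$. The system is
therefore invertible near $\tau_1$, and all $c_l\Pi$ are holomorphic.

For general $\alpha$ we use induction on the height. Choose $j$ such that
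$s_j\alpha$ is a positive root of smaller height, and let $\sigma$ represent
$s_j$. The projectors $\Pi'(\tau')=\sigma\Pi(s_j\tau')\sigma^{-1}$ on $W[s_j\mu]$
satisfy the hypotheses for the root $s_j\alpha$ at $s_j\tau_1$. So all
$Q_l(u;\tau')\Pi'(\tau')$ are holomorphic there. Since $\theta_j\ne1$ at that
point, $\widetilde Q_j(u;\tau')\Pi'(\tau')$ is holomorphic as well, by
(\ref{QQ}). Proposition 2, applied at $\tau'$ with the representative
$\sigma^{-1}$, finishes the proof. $\square$

\medskip
We can now treat an arbitrary twist. Let $\g_0$ be the centralizer of $\tau_0$ in
$\g$. For the periodic chain $\g_0=\g$.

\medskip
{\it Theorem 1.} For every $\tau_0\in H$ there are polynomials $Q_i(u)$, $P_i(u)$
with values in ${\rm End}\,W$ that have the following properties.

(a) For all values of the arguments they commute with each other, with $\g_0$ and
with all $t_V(s;\tau_0)$. On the $\g_0$-isotypic component of highest weight
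$\mu=\lambda-\sum n_j\alpha_j$, the operator $Q_i$ is monic of degree $n_i$.

(b) For every $V$, the transfer matrix $t_V(s;\tau_0)$ is obtained from $\chi(V)$
by the substitution
\begin{equation}\label{main}
Y_{i,a}\ \mapsto\ e^{\omega_i}(\tau_0)\,f_i(s+a)\,
\frac{Q_i(s+a-d_i/2)}{Q_i(s+a+d_i/2)} .
\end{equation}

(c) With $\Phi_i$ given by (\ref{Phi}),
\begin{equation}\label{W}
P_i(u+\tfrac{d_i}2)Q_i(u-\tfrac{d_i}2)
-\theta_i(\tau_0)P_i(u-\tfrac{d_i}2)Q_i(u+\tfrac{d_i}2)=\Phi_i(u).
\end{equation}
If $\theta_i(\tau_0)=1$, then on the same component $P_i$ has degree
$n_i+\mu_i+1$ and leading coefficient $1/(d_i(\mu_i+1))$.

\medskip
{\it Proof.} Let $\Delta_0$ be the set of positive roots of $\g_0$. Let
$M_\mu\subset W[\mu]$ be the common kernel of the $x_\alpha^+$,
$\alpha\in\Delta_0$, and assume $M_\mu\neq0$. As a $\g_0$-module, $W$ is the sum
of the irreducible modules of highest weight $\mu$ tensored with $M_\mu$. The
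$t_V(s;\tau_0)$ commute with $\g_0$. So it is enough to construct the operators on
each $M_\mu$.

Put $\tau=\tau_0e^h$ with $h$ small, and consider on $W[\mu]$ the operator
\begin{equation}
C(h)=y(h)=T(h)+\sum_{\alpha>0}
\frac{(h,\alpha)}{1-e^{-\alpha}(\tau_0)\,e^{-(h,\alpha)}}\,x^-_\alpha x^+_\alpha .
\end{equation}
It is holomorphic in a full neighbourhood of $h=0$, and
$C(0)=\sum_{\alpha\in\Delta_0}x^-_\alpha x^+_\alpha$. Choose a hermitian form on
$W$ for which $x^-_\alpha$ is adjoint to $x^+_\alpha$. Then $C(0)$ is
non-negative, with kernel $M_\mu$. Let $\Pi(h)$ be the spectral projector of
$C(h)$ for the eigenvalues near zero. It is holomorphic in $h$, and $\Pi(0)$ is
the orthogonal projector onto $M_\mu$. For regular $\tau$ it belongs to
$\B(\tau)$, by Lemma 3.

Let $\alpha\in\Delta_0$. The operator $(1-e^{-\alpha})\,y(\alpha)$ commutes with
$\Pi(h)$. At a generic point of the hyperplane $(h,\alpha)=0$ it tends to
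$(\alpha,\alpha)x^-_\alpha x^+_\alpha$. So $x^-_\alpha x^+_\alpha$ commutes with
$\Pi(h)$ on this hyperplane. There the function
$\Tr\,x^-_\alpha x^+_\alpha\Pi(h)$ is continuous, takes finitely many values and
vanishes at $h=0$. It is therefore zero. Since $x^-_\alpha x^+_\alpha$ is
non-negative, we conclude that $x^+_\alpha\Pi(h)=0$ on the hyperplane.

By Lemma 4, $Q_i(u;\tau_0e^h)\Pi(h)$ is holomorphic at every small $h$ that lies
on at most one of these hyperplanes. The remaining set has codimension at least
two. By Hartogs' theorem the function is holomorphic at $h=0$, and we define
\begin{equation}\label{lim}
Q_i(u)=\lim_{h\to0}Q_i(u;\tau_0e^h)\,\Pi(h)\quad\text{on }M_\mu .
\end{equation}
Limits of elements of $\B(\tau)\Pi(h)$ preserve $M_\mu$ and commute with each
other. Each coefficient of (\ref{TY}) is a polynomial in the $c_{j,m}$ and the
$e^{\pm\omega_j}$. This proves (b), and (a) for the $Q_i$.

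We turn to (c), in the notation of Section 4. If $\theta(\tau_0)\ne1$, we take the
limit of $\widetilde Q_i\Pi(h)/(1-\theta)$. If $\theta(\tau_0)=1$, we divide with
remainder on the image of $\Pi(h)$:
\begin{equation}
\frac{\widetilde Q_i}{1-\theta}=BQ+\rho,\quad\deg\rho<n,\qquad
\Phi_i=E\,Q^+Q^-+F,\quad\deg F<2n .
\end{equation}
The polynomials $E$ and $F$ are holomorphic at $h=0$, and $E$ is monic of degree
$\mu_i\ge0$. By (\ref{QQ}) and the uniqueness of division,
\begin{equation}\label{rho}
\rho^+Q^--\theta\rho^-Q^+=F .
\end{equation}
At $\theta=1$ the term $u^m$ of $\rho$ contributes to the left side with leading
term $(m-n)\,d\,u^{m+n-1}$. So the orders $u^{2n-2},\dots,u^{n-1}$ of (\ref{rho})
form a linear system for $\rho$ that is triangular and invertible at $h=0$. Hence
$\rho$ is holomorphic at $h=0$. At that point let $B_0$ be the polynomial with
$B_0^+-B_0^-=E$ and $B_0(0)=0$, and put $P_i=B_0Q+\rho$. It satisfies (\ref{W})
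and has the stated leading term. Its coefficients are again limits of elements of
$\B(\tau)\Pi(h)$. $\square$

\medskip
A joint eigenspace of the transfer matrices in $M_\mu$ contains a joint
eigenvector of all $Q_i$ and $P_i$. So every eigenvalue is given by (\ref{main}),
with scalar polynomials of degrees exactly $n_i$. For $\tau_0=1$, relation
(\ref{W}) at $u\pm d/2$ gives
\begin{equation}\label{BAE}
\Phi_i^+Q_i(u-d)+\Phi_i^-Q_i(u+d)=
\bigl[P_i(u+d)Q_i(u-d)-P_i(u-d)Q_i(u+d)\bigr]Q_i(u).
\end{equation}
Thus the roots of $Q_i$ satisfy the Bethe equations, in a form that also covers
singular and multiple roots.

For $\tau_0=1$ we obtain at each node a one-parameter family of solutions of this
Baxter equation,
\begin{equation}\label{fam}
\mathcal Q_i(u,l)=P_i(l)Q_i(u)-Q_i(l)P_i(u).
\end{equation}
It does not change when a multiple of $Q_i$ is added to $P_i$. By (\ref{W}),
\begin{equation}\label{famW}
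\mathcal Q_i(u+\tfrac d2,l)\,\mathcal Q_i(u-\tfrac d2,m)-
\mathcal Q_i(u-\tfrac d2,l)\,\mathcal Q_i(u+\tfrac d2,m)
=\mathcal Q_i(m,l)\,\Phi_i(u).
\end{equation}

\section{The Explicit Form.}

Let $Q_i^0(u)$ be the value of $Q_i(u;\tau)$ when all $\theta_j=0$. Let $K_k(s)$
be the entry of $L_k(s)$ between the highest vectors of $V^k$; it is an operator
on $W$. Putting all $\theta_j=0$ in (\ref{fact}), we get
\begin{equation}\label{K}
K_k(s)=Q_i^0(s-kd)\,Q_i^0(s)^{-1}.
\end{equation}
For $k=1$ this determines the monic polynomial $Q_i^0$ from a single entry of the
monodromy matrix, by a triangular recursion. Operators of this abelian type were
studied in \cite{FH,GW}.

The node $i$ is called cominuscule if $\alpha_i$ has coefficient one in the
highest root. Every node of $sl(n)$ is cominuscule.

\medskip
{\it Theorem 2.} Let $\tau_0=1$ and let $i$ be cominuscule. Let $\Pi$ be the
orthogonal projector of $W$ onto the space $M_\mu$ of $\g$-highest vectors of
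weight $\mu$. Then on $M_\mu$
\begin{equation}\label{PQP}
Q_i(u)=\Pi\,Q_i^0(u)\,\Pi .
\end{equation}

{\it Proof.} For such a node $V^k$ is irreducible over $\g$ \cite{Drinfeld,Chari}.
The vectors $x_\alpha^-$ whose root contains $\alpha_i$ commute with each other,
and so do the corresponding $x^+_\alpha$. Below, $b$ denotes a monomial in the
former and $x$ a monomial in the latter. The vectors $bv_0$ span $V^k$.

Let $v_0^*$ be the coordinate along $v_0$. The pairing $v_0^*(xbv_0)$ vanishes
unless $x$ and $b$ have the same degree $m$. In degree $m$ its matrix is $k^m$
times the sum of a fixed invertible diagonal matrix and $O(1/k)$. Indeed, only
the commutators $[x_\alpha^+,x_\alpha^-]$ acting on $v_0$ produce a factor $k$. In
particular the $bv_0$ of bounded degree are independent for large $k$.

Fix $u$, put $s=u+kd$ and let $k\to\infty$. Write
$L_k(v_0\otimes w)=\sum_b bv_0\otimes L_{k,b}\,w$, so that $L_{k,1}=K_k$. Since
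$L_k$ commutes with the diagonal action of $\g$, we have
\begin{equation}\label{up}
\sum_b v_0^*(xbv_0)\,L_{k,b}=\sum_{x=x'x''}\pm\,x'K_k\,x'' .
\end{equation}
Here the last sum runs over all ways of distributing the factors of $x$.

By (\ref{K}), $K_k=(kd)^{-n'}(Q_i^0(u)+O(1/k))$ on a weight space with $n_i=n'$.
In $\Pi x'K_kx''$ the operator $K_k$ acts on a space with $n'\ge n$, where $n$ is
the value of $n_i$ for $\mu$. Inverting the pairing in (\ref{up}), we obtain
\begin{equation}\label{est}
\Pi L_{k,b}=O(k^{-n-\deg b}).
\end{equation}
Next, $\Pi x^-_\alpha=0$ for all $\alpha>0$. So invariance under $\g$ gives
\begin{equation}
(1\otimes\Pi)L_k(bv_0\otimes w)=
\sum_{b=b'b''}\pm\,(b'\otimes\Pi)\,L_k(v_0\otimes b''w).
\end{equation}
The coefficient of $bv_0$ on the right is $\sum\pm\,\Pi L_{k,b''}\,b''w$. By
(\ref{est}) it equals $(kd)^{-n}\bigl(\Pi Q_i^0(u)w+O(1/k)\bigr)$, for every $b$.

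Now apply $(kd)^n\Pi$ to (\ref{fact}), again modulo degree greater than $D$ in the
$\theta_j$. Put $\gamma=\sum_be^{{\rm wt}\,b}$. The left side tends to
$\gamma\,\Pi Q_i^0(u)$. By Lemma 1 and Proposition 1 the series $G$ is a rational
function, and $G(s)=s^{-n}(\gamma+O(1/s))$. So the right side tends to
$\gamma\,\Pi Q_i(u;\tau)$. Since $\gamma$ is invertible and $D$ is arbitrary,
\begin{equation}
\Pi\,Q_i(u;\tau)=\Pi\,Q_i^0(u)
\end{equation}
for all regular $\tau$. Multiply on the right by $\Pi(h)$ and let $h\to0$. By
(\ref{lim}) we obtain (\ref{PQP}). $\square$

\medskip
In particular the operators $\Pi Q_i^0(u)\Pi$ commute with each other, although
$Q_i^0(u)$ does not in general commute with $\Pi$. For $sl(2)$, an expansion of
the twisted $Q$-operator around its abelian limit was found in \cite{PSZ}. For
the Gaudin model of type $A$, explicit formulas without twist are given in
\cite{KP}.

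Let us return to the $XXX$ chain of spin $1/2$, where $d=1$ and
$\Phi(u)=\varphi(u)=u^N$. Here
$\chi(V^k)=m_k\sum_{m=0}^kA_0^{-1}A_{-1}^{-1}\cdots A_{1-m}^{-1}$. By
(\ref{main}) and (\ref{W}) the sum telescopes:
\begin{equation}
(s+\tfrac12)^N\,\Tr_{V^k}L_k(s)=P(s+1)Q(s-k)-P(s-k)Q(s+1).
\end{equation}
Hence the polynomial continuation in the auxiliary spin, which is the family
$Q(x,l)$ of \cite{Pronko}, equals $\mathcal Q(-\sqrt{-1}\,x,\,2l+1)$ up to
normalization. Relation (\ref{famW}) is then the wronskian relation of that paper.

As a check of (\ref{PQP}), take one reversed spin. Equation (\ref{K}) gives
$Q^0(u)=u+\frac12+X$, where $X$ has ones on one side of the diagonal and zeros
elsewhere. The projector $\Pi$ removes the constant vector. On the plane wave
$(\zeta^j)$ with $\zeta^N=1$, $\zeta\neq1$, the operator $\Pi X$ acts by
$1/(\zeta^{\pm1}-1)$, the sign depending on the numbering of the sites. So the
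root of $Q$ satisfies $(u+\frac12)/(u-\frac12)=\zeta^{\mp1}$, which is the Bethe
equation.

\section{Concluding remarks.}

The construction is algebraic at every node. It consists of the recursion of
Lemma 2, of which finitely many steps are needed, and the limit (\ref{lim}), which
does not depend on the direction of $h$. The closed formula (\ref{PQP}) is proved
only for cominuscule nodes, since its proof uses the irreducibility of $V^k$ over
$\g$. It would be interesting to find its replacement for the other nodes.

Theorem 1 attaches a polynomial solution of (\ref{W}) to every eigenvalue. We have
not proved the converse, that every such solution comes from an eigenvector, nor
that the spectrum on $M_\mu$ is simple. For vector representations of $sl(n)$ these
questions are treated in \cite{MTV14,CLV}. For general $\g$, Theorem 1 gives a
homomorphism from the coordinate ring of the system (\ref{W}) to
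${\rm End}\,M_\mu$, and they become questions about this homomorphism.

\begin{thebibliography}{99}
\bibitem{Baxter} R.J. Baxter, Ann. Phys. 70 (1972) 193.
\bibitem{PS} G.P. Pronko, Yu.G. Stroganov, J. Phys. A 32 (1999) 2333.
\bibitem{Pronko} G.P. Pronko, On the Baxter's $Q$-operator for the $XXX$ spin
chain, Commun. Math. Phys. 212 (2000) 687.
\bibitem{Der} S.E. Derkachov, arXiv:solv-int/9902015.
\bibitem{CDKK} D. Chicherin, S. Derkachov, D. Karakhanyan, R. Kirschner,
arXiv:1106.4991 and arXiv:1107.0643.
\bibitem{BLMS} V. Bazhanov, T. \L ukowski, C. Meneghelli, M. Staudacher,
arXiv:1005.3261.
\bibitem{BFLMS} V. Bazhanov, R. Frassek, T. \L ukowski, C. Meneghelli,
M. Staudacher, arXiv:1010.3699.
\bibitem{FLMS} R. Frassek, T. \L ukowski, C. Meneghelli, M. Staudacher,
arXiv:1112.3600.
\bibitem{FKT} R. Frassek, I. Karpov, A. Tsymbaliuk, Commun. Math. Phys. 400
(2023) 1.
\bibitem{FH} E. Frenkel, D. Hernandez, Baxter's relations and spectra of quantum
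integrable models, arXiv:1308.3444.
\bibitem{Zhang} H. Zhang, Yangians and Baxter's relations, arXiv:1808.02294.
\bibitem{KLLPW} J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet,
A. Weekes, arXiv:2607.04480.
\bibitem{MTV07} E. Mukhin, V. Tarasov, A. Varchenko, arXiv:math/0703893.
\bibitem{MTV14} E. Mukhin, V. Tarasov, A. Varchenko, arXiv:1303.1578.
\bibitem{CLV} D. Chernyak, S. Leurent, D. Volin, Completeness of Wronskian Bethe
equations for rational $gl(m|n)$ spin chains, Commun. Math. Phys. 391 (2022) 969.
\bibitem{Resh} N.Yu. Reshetikhin, Lett. Math. Phys. 14 (1987) 235.
\bibitem{FR} E. Frenkel, N. Reshetikhin, Contemp. Math. 248 (1999) 163.
\bibitem{GTLW} S. Gautam, V. Toledano Laredo, C. Wendlandt, The meromorphic
$R$-matrix of the Yangian, arXiv:1907.03525.
\bibitem{GTL} S. Gautam, V. Toledano Laredo, J. Amer. Math. Soc. 29 (2016) 775.
\bibitem{Knight} H. Knight, J. Algebra 174 (1995) 187.
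\bibitem{HZ} D. Hernandez, H. Zhang, Shifted Yangians and polynomial
$R$-matrices, arXiv:2103.10993.
\bibitem{Drinfeld} V.G. Drinfeld, Soviet Math. Dokl. 32 (1985) 254; 36 (1988) 212.
\bibitem{FM} E. Frenkel, E. Mukhin, Commun. Math. Phys. 216 (2001) 23.
\bibitem{Nak} H. Nakajima, Represent. Theory 7 (2003) 259.
\bibitem{Her} D. Hernandez, J. Reine Angew. Math. 596 (2006) 63.
\bibitem{TL} V. Toledano Laredo, arXiv:1003.2017.
\bibitem{IR} A. Ilin, L. Rybnikov, arXiv:2009.06934.
\bibitem{HJ} D. Hernandez, M. Jimbo, Compos. Math. 148 (2012) 1593.
\bibitem{FHW} E. Frenkel, D. Hernandez, Weyl group symmetry of $q$-characters,
arXiv:2211.09779.
\bibitem{GW} S. Gautam, C. Wendlandt, arXiv:2009.06427.
\bibitem{Chari} V. Chari, Int. Math. Res. Not. 2001, no. 12, 629.
\bibitem{PSZ} P. Pushkar, A. Smirnov, A. Zeitlin, arXiv:1612.08723.
\bibitem{KP} S. Karp, K. Purbhoo, Universal Pl\"ucker coordinates for the Wronski
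problem and positivity in real Schubert calculus, arXiv:2309.04645.
\end{thebibliography}

\end{document}
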